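\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm, enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{remarks*}{Remarks}

\newcommand{\eps}{\varepsilon}
\newcommand{\cl}{\operatorname{cl}}

\begin{document}

\begin{center}
{\large\bf EDGE-INDEPENDENT SPANNING TREES IN GRAPHS\\[3pt] WITH NO SMALL NONTRIVIAL CUTS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{\bf ABSTRACT}
\medskip
\noindent
Itai and Rodeh conjectured that every $k$-edge-connected graph has $k$ edge-independent spanning trees at any prescribed root. This is known for $k\le5$. For every $\eps>0$ and all sufficiently large $k$, we prove the conjecture for simple graphs in which each edge cut with at least three vertices on both sides has at least $(2+\eps)k$ edges. The number of trees is exact, and the bound on $k$ does not depend on the order or the maximum degree of the graph. It follows that, for large $k$, the conjecture holds for all graphs of algebraic connectivity at least five, and for all vertex-transitive graphs outside one explicit imprimitive family.

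\section{Introduction}

Let $r$ be a vertex of a graph $G$. Spanning trees $T_1,\dots,T_k$ of $G$ are \textit{edge-independent with root $r$} if, for each vertex $v$, no two of the $k$ paths joining $v$ to $r$ in these trees share an edge.

The Edge-Independent Tree Conjecture of Itai and Rodeh~\cite{IR} asserts that such trees exist whenever $G$ is $k$-edge-connected. They certainly exist if every edge cut has at least $2k$ edges, since $G$ then has $k$ edge-disjoint spanning trees~\cite{NW,Tutte}. A $k$-regular graph has only about half the edges needed for that, and there the conjecture requires each edge not incident with $r$ to lie in exactly two of the trees. We show that the factor of two can be dropped at the vertices, provided it is kept on the nontrivial cuts. Call an edge cut \textit{nontrivial} if each side has at least three vertices.

\begin{theorem}\label{thmMain}
For every $\eps>0$ there exists $k_0$ such that the following holds for all $k\ge k_0$. Let $G$ be a simple $k$-edge-connected graph in which every nontrivial edge cut has at least $(2+\eps)k$ edges. Then for every $r\in V(G)$, the graph $G$ has $k$ edge-independent spanning trees with root $r$.
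\end{theorem}

In a simple graph of minimum degree at least $k$, at least $3(k-2)$ edges leave any set of between $3$ and $k-2$ vertices. Thus, for small $\eps$, the hypothesis only concerns cuts with at least $k-1$ vertices on both sides. Section~\ref{secSummary} applies the theorem to vertex-transitive graphs and to graphs with a constant spectral gap, and extends it to graphs glued together along cuts of size exactly $k$. We do not prove the whole conjecture. Theorem~\ref{thmMain} says nothing for small $k$, and it does not cover multigraphs or general graphs with nontrivial cuts of size between $k$ and $2k$.

Itai and Rodeh~\cite{IR} settled the case $k=2$. The case $k=3$ is due to Gopalan and Ramasubramanian~\cite{GR}, with a second proof by Schlipf and Schmidt~\cite{SS}. Hoyer and Thomas~\cite{HT} obtained $k=4$ from a chain decomposition, and Ali and Lee~\cite{AL} treated $k=5$. For arbitrary $k$, the general bound in the literature is the $\lfloor k/2\rfloor$ supplied by edge-disjoint trees.

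The companion conjecture~\cite{IR,ZI} asks for internally vertex-disjoint paths in $k$-connected graphs. It has been proved for $k\le4$~\cite{IR,CM,ZI,CLY} and for planar graphs~\cite{Huck}. The earlier work closest to ours concerns this version. Hollom, Lichev, Mond, Portier and Wang~\cite{HLMPW} proved it approximately for random graphs. Dragani\'c, Frankston, Krivelevich, Pokrovskiy and Yepremyan~\cite{DFKPY} proved it exactly for binomial random graphs, and approximately for $(n,d,\lambda)$-graphs with $d/\lambda=\omega(\log d)$ and $d=o(n/\log^2n)$. Their conclusion is stronger than edge-independence, while Theorem~\ref{thmMain} needs neither randomness nor expansion.

As in~\cite{DFKPY}, we first build disjoint trees that need not span, and then attach the other vertices by matchings. Our trees are only edge-disjoint, and their edges may be used a second time to attach leaves. The main difficulty is to connect each tree without any union bound over the vertices or cuts of $G$. We set aside a sparse subgraph using the recent strong thin tree theorem~\cite{Thin}, cross the small cuts with the remaining edges, and complete the trees inside the sparse subgraph by a matroid argument.

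Edge-independent trees were introduced to describe a broadcast from $r$ that reaches every vertex despite link failures. For the networks in Theorem~\ref{thmMain}, $k$ fixed trees withstand any $k-1$ failures, and no smaller family of trees can do so.

\section{Trunk Systems}

Graphs are finite and have no loops. They may have parallel edges unless they are called simple. For $X\subseteq V(H)$, we write $\partial_H(X)$ for the set of edges of $H$ with exactly one end in $X$, and $d_H(X)$ for its size. The elements of $\{1,\dots,k\}$ are called \textit{colors}.

\begin{definition*}
Let $B_1,\dots,B_k$ be edge-disjoint subtrees of $G$, each containing $r$, and let $v\ne r$ be a vertex. We say that $v$ \textit{misses} the color $i$ if $v\notin V(B_i)$. An edge is a \textit{parent edge of $v$} if it is the first edge of the path from $v$ to $r$ in some $B_i$. All other edges incident with $v$ are \textit{spare at $v$}.
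\end{definition*}

\begin{definition*}
The trees $B_1,\dots,B_k$ form a \textit{trunk system} rooted at $r$ if, for each $v\neq r$, one can assign to the colors $i$ missed by $v$ distinct edges $e_i(v)$ such that $e_i(v)$ is spare at $v$ and joins $v$ to a vertex of $B_i$.
\end{definition*}

\begin{remarks*}\
\begin{enumerate}
\item An edge that is spare at $v$ may belong to a trunk, as a parent edge of its other end. It may also be assigned at both ends. This is how edges come to lie in two trees.
\item The constant $2$ in Theorem~\ref{thmTrunks} below is best possible. Take $N>k$ copies of $K_{10k}$ in a cycle, and join consecutive copies by matchings of size $k-1$. Every cut has at least $2k-2$ edges. Each copy has a vertex with no neighbor outside it, so each trunk would have to meet every copy. This needs $k(N-1)$ matching edges, and there are only $(k-1)N$.
\end{enumerate}
\end{remarks*}

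Theorem~\ref{thmMain} follows at once from the next two theorems. The additional conclusions of the first are used only in Section~\ref{secSummary}.

\begin{theorem}\label{thmTrunks}
Let $\eps>0$, let $k$ be sufficiently large in terms of $\eps$, and let $G$ and $r$ be as in Theorem~\ref{thmMain}. Let $P_1,\dots,P_k$ be disjoint, possibly empty, subsets of $V(G)\setminus\{r\}$. Then $G$ has a trunk system $B_1,\dots,B_k$ rooted at $r$ with $P_i\subseteq V(B_i)$ for all $i$. If $r$ has degree $k$ and its edges are labeled $f_1,\dots,f_k$, we may also require $f_i\in E(B_i)$.
\end{theorem}

\begin{theorem}\label{thmTrees}
If $B_1,\dots,B_k$ is a trunk system of $G$ rooted at $r$, then adding the edges $e_i(v)$ to $B_i$, for each $i$, gives $k$ edge-independent spanning trees with root $r$.
\end{theorem}

\section{Preliminary Results}

We use Chernoff's inequality and the Lov\'asz Local Lemma; see~\cite{AS}. The latter says that finitely many events can be avoided simultaneously if each has probability at most $q$ and is mutually independent of all but $D\ge1$ of the others, where $4qD\le1$.

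Our first lemma is a weighted form of a theorem of Aharoni and Berger~\cite{AB}. We include a direct proof, which follows Haxell's argument for hypergraph matchings~\cite{Haxell}.

\begin{lemma}\label{lmaMatroid}
Let $\mathcal M$ be a finite matroid of rank $\rho$. Suppose that each element has a nonnegative weight and uses between one and six \emph{resources}, and that
\begin{enumerate}[label=\rm(\roman*)]
\item for every independent set $J$, the elements outside $\cl(J)$ have total weight at least $\rho-|J|$;
\item the elements using any given resource have total weight at most $1/12$.
\end{enumerate}
Then $\mathcal M$ has a base in which no two elements use a common resource.
\end{lemma}

\begin{proof}
Say that two elements \textit{clash} if they use a common resource; in particular, each element clashes with itself. Call an independent set \textit{good} if no two distinct elements of it clash, and suppose that no base is good.

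Consider a good set $I$ of maximum size and a sequence of elements $e_1,\dots,e_j$, where $j\ge0$. Let $Y_h$ be the set of elements of $I$ that clash with $e_h$, and put $Y_{<h}=Y_1\cup\dots\cup Y_{h-1}$. We require that
\begin{enumerate}[label=(\alph*)]
\item $e_h\notin\cl(I\setminus Y_{<h})$ for each $h$;
\item $e_h$ clashes with no element of $\{e_1,\dots,e_{h-1}\}\cup Y_{<h}$ for each $h$;
\item $Y_1,\dots,Y_{j-1}$ are nonempty.
\end{enumerate}
By (b) the sets $Y_h$ are disjoint, so $j\le|I|+1$. Choose $I$ and the sequence so that $(|Y_1|,\dots,|Y_j|,\infty)$ is lexicographically minimum.

Suppose that $j=0$ or $Y_j\ne\emptyset$, and let $Y=Y_{<j+1}$. Then $j\le|Y|$, so the elements of $\{e_1,\dots,e_j\}\cup Y$ use at most $12|Y|$ resources. By (ii), the elements clashing with them have total weight at most $|Y|$. By (i), the elements outside $\cl(I\setminus Y)$ have total weight at least $|Y|+1$. Hence the sequence can be extended, contrary to its choice.

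So $Y_j=\emptyset$. As $I$ is maximum, $I+e_j$ contains a circuit, and by (a) this circuit meets $Y_{<j}$. Let $l$ be least such that it contains an element $f\in Y_l$. Then $I'=I-f+e_j$ is good. For $h\le l$ the circuit avoids $Y_{<h}$, and therefore $\cl(I'\setminus Y_{<h})=\cl(I\setminus Y_{<h})$. Also $e_j$ clashes with none of $e_1,\dots,e_l$. Thus $I'$ and $e_1,\dots,e_l$ satisfy (a)--(c), with the sets $Y_1,\dots,Y_{l-1},Y_l-f$. This again contradicts our choice.
\end{proof}

Next we find sets of vertices that small cuts cannot effectively separate. The idea is related to the clustering of Kawarabayashi and Thorup~\cite{KT}.

\begin{definition*}
Let $R$ be a simple graph of minimum degree at least $m$, and let $b>0$. A vertex $v$ is \textit{firm} for a set $X\subseteq V(R)$ if fewer than $m/4$ edges of $\partial_R(X)$ are incident with $v$. A set $Q\subseteq V(R)$ is \textit{coherent} if, whenever $d_R(X)<b$, the vertices of $Q$ that are firm for $X$ are either all in $X$ or all outside $X$.
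\end{definition*}

\begin{lemma}\label{lmaCoherent}
Let $R,m,b$ be as above, and let $s$ be a positive integer with $s\le m/4-12b/m$. Let $\mathcal Q$ be a maximal family of disjoint coherent sets of size $s$. If $d_R(X)<b$ and $X$ contains a vertex that is firm for $X$, then $X$ contains such a vertex belonging to a member of $\mathcal Q$. In particular, $\mathcal Q\ne\emptyset$.
\end{lemma}

\begin{proof}
A firm vertex of $X$ has more than $3m/4$ neighbors in $X$. We may therefore choose a minimal set $X'\subseteq X$ with $|X'|\ge m/4$ and $d_R(X')\le2b$. Let $Y$ consist of the vertices of $X'$ that are firm for both $X$ and $X'$. Then $|Y|\ge m/4-4b/m-8b/m\ge s$.

We show that $Y$ is coherent. Otherwise there are a set $W$ with $d_R(W)<b$ and vertices $y\in Y\cap W$ and $y'\in Y\setminus W$, both firm for $W$. Then $y$ has more than $m/2$ neighbors in $X'\cap W$, and $y'$ has more than $m/2$ neighbors in $X'\setminus W$. Since
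\[
d_R(X'\cap W)+d_R(X'\setminus W)\le d_R(X')+2d_R(W)<4b,
\]
one of these two sets contradicts the minimality of $X'$.

Subsets of coherent sets are coherent, so $Y$ meets a member of $\mathcal Q$ by maximality. For the last assertion, take $X=V(R)$.
\end{proof}

\section{Thin Trees and Splitting Off}

We need three theorems on edge cuts. The first is from a recent preprint and is used only in Claim~\ref{clmReserve}.

\begin{theorem}[strong thin tree theorem~\cite{Thin}]\label{thmThin}
There is a constant $c\ge1$ such that, for all $h\ge1$, every $h$-edge-connected graph $H$ has a spanning tree $T$ with $d_T(X)\le(c/h)\,d_H(X)$ for all $X\subseteq V(H)$.
\end{theorem}

To \textit{split off} two edges $uv$ and $vw$ is to replace them by an edge $uw$, which is discarded if $u=w$.

\begin{theorem}[Mader~\cite{Mader}; see also~\cite{Frank}]\label{thmMader}
Let $v$ be a vertex of even degree in a connected graph with no cut edge. Then the edges at $v$ can be split off in pairs without changing the maximum number of edge-disjoint paths between any two other vertices.
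\end{theorem}

\begin{theorem}[Nash-Williams~\cite{NW}, Tutte~\cite{Tutte}]\label{thmNW}
A graph has $k$ edge-disjoint spanning trees if, for every $q$ and every partition of its vertices into $q$ parts, at least $k(q-1)$ edges join different parts.
\end{theorem}

Kriesell~\cite{Kriesell} packed trees through given terminals by splitting off all other vertices. We need a version in which one terminal is less well connected.

\begin{lemma}\label{lmaSteiner}
Let $k\ge2$, and let $H$ be a graph with a set of \emph{terminals} including $r$. Suppose that every nonterminal has even degree, every cut separating two terminals has at least $k$ edges, and every cut separating two terminals other than $r$ has at least $2k$ edges. Then $H$ has $k$ edge-disjoint subtrees, each containing all the terminals.
\end{lemma}

\begin{proof}
We may assume that $H$ is connected. A cut edge would have only nonterminals on one side, which is impossible by parity. By Theorem~\ref{thmMader} we can split off and delete the nonterminals one at a time, preserving the hypotheses.

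Partition the resulting graph into $q$ parts. If $q=2$, at least $k$ edges join the parts. If $q\ge3$, at least $2k$ edges leave each part other than $\{r\}$, so at least $k(q-1)$ edges join different parts. Theorem~\ref{thmNW} gives $k$ edge-disjoint spanning trees. Undoing the splittings turns them into edge-disjoint connected subgraphs of $H$, and we take a spanning tree of each.
\end{proof}

\section{Proof of Theorem~\ref{thmTrunks}}

We may assume that $\eps\le1/2$ and that $G$ has more than one vertex, so its minimum degree is at least $k$. With $c$ as in Theorem~\ref{thmThin}, put
\[
\alpha=\frac{\eps}{20c},\qquad C=20000,\qquad t=\left\lceil\frac{10^5}{\alpha}\right\rceil,\qquad m=\lceil\alpha k\rceil,\qquad s=\lceil\sqrt k\,\rceil .
\]
Asymptotic notation refers to $k\to\infty$ with $\eps$ fixed, and all estimates are uniform in $G$.

A vertex is \textit{heavy} if its degree in $G$ is at least $3k$, and \textit{light} if it is neither heavy nor equal to $r$. Let $G'=G$ if $r$ is heavy, and $G'=G-r$ otherwise. Write $V'=V(G')$.

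\subsection{Crossing the Small Cuts}

We first reserve some spanning trees, a device also used in~\cite{KOY}.

\begin{claim}\label{clmReserve}
The graph $G'$ has $m+1$ edge-disjoint spanning trees whose union contains at most $(\eps/4)\,d_G(X)$ edges of $\partial_G(X)$, for every $X\subseteq V(G)$.
\end{claim}

\begin{proof}
Every cut of $G'$ has at least $k/2$ edges. This is clear if $G'=G$, so suppose that $G'=G-r$. If one side of the cut has at most two vertices, then each of them has at least $k-2$ neighbors on the other side. Otherwise one side $X$ contains fewer than $3k/2$ neighbors of $r$, and $d_{G'}(X)\ge(2+\eps)k-3k/2$.

Now remove spanning trees from $G'$ one at a time using Theorem~\ref{thmThin}. As long as at most half of each cut has been removed, the remaining graph is $\lceil k/4\rceil$-edge-connected, so the next tree takes at most a $4c/k$ fraction of each cut of $G'$. Since $(m+1)\cdot4c/k\le\eps/4$, we can remove $m+1$ trees with the required property. This proves Claim~\ref{clmReserve}.
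\end{proof}

Let $T_0$ be one of these trees, and let $R$ be the union of the other $m$. Then $R$ is a simple graph on $V'$ of minimum degree at least $m$. Let $\mathcal Q$ be as in Lemma~\ref{lmaCoherent} with $b=Ck$. The words firm and coherent refer to this choice from now on.

Form a graph $G^*$ from $G-E(R)$ as follows. For each $Q\in\mathcal Q$, add a new vertex $v_Q$, joined to every vertex of $Q$ by $3s$ parallel edges. If $V'$ now contains an odd number of vertices of odd degree, duplicate one of the new edges. Finally, delete a set of edges of the spanning tree $T_0$ so that every vertex of $V'$ has even degree. The \textit{terminals} of $G^*$ are $r$, the heavy vertices, and the vertices $v_Q$.

\begin{claim}\label{clmSteiner}
The graph $G^*$ has edge-disjoint subtrees $F^*_1,\dots,F^*_k$, each containing all the terminals.
\end{claim}

\begin{proof}
Call a subset of $V(G)$ \textit{substantial} if it has at least three vertices or contains a heavy vertex. A cut of $G$ with two substantial sides has at least $\min\{(2+\eps)k,\,3k-1\}=(2+\eps)k$ edges. By Claim~\ref{clmReserve}, at least $(1-\eps/4)(2+\eps)k\ge2k$ of them remain in $G^*$.

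Consider a cut of $G^*$ that separates two terminals and has fewer than $2k$ edges. A side containing $v_Q$ omits fewer than $2k/(3s)\le2s/3$ vertices of $Q$. Hence a side containing a terminal other than $r$ meets $V(G)$ in a substantial set. It follows that all terminals other than $r$ lie on one side, and that the other side meets $V(G)$ in a set $X\ni r$ that is not substantial. If $X=\{r\}$, then $r\notin V'$, so all edges at $r$ remain in $G^*$. If $|X|=2$, at least $(1-\eps/4)(2k-2)$ edges of $\partial_G(X)$ remain. In both cases the cut has at least $k$ edges. Lemma~\ref{lmaSteiner} now applies. This proves Claim~\ref{clmSteiner}.
\end{proof}

If $r$ has degree $k$, then $r\notin V'$ and each $F_i^*$ contains exactly one edge at $r$. In that case we number the trees so that $f_i\in E(F^*_i)$.

Let $F_i$ be the forest in $G$ obtained from $F^*_i$ by deleting the vertices $v_Q$, and let $Z_i$ be the set of their neighbors in $F_i^*$. Then $Z_i$ meets every member of $\mathcal Q$, and each vertex lies in at most $3s+1$ of the sets $Z_i$.

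\subsection{Connecting the Forests}

Partition the colors into classes $K_1,\dots,K_t$, each of size at most $2k/t$. We will give a \textit{label} from $\{1,\dots,t\}$ to each light vertex, and to each edge of $R$ joining a light vertex to a heavy one. For a light vertex $u$, let $E_g(u)$ be the set of edges $uz$ of $R$ such that either $z$ is light and has label $g$, or $z$ is heavy and $uz$ has label $g$. These $t$ sets partition the edges of $R$ at $u$.

\begin{claim}\label{clmLabels}
The labels can be chosen so that $|E_g(u)|\ge d_R(u)/(2t)$ for every light vertex $u$ and every $g$.
\end{claim}

\begin{proof}
Choose the labels uniformly and independently. Since $R$ is simple, $|E_g(u)|$ is binomial with mean $d_R(u)/t$. So the condition fails at $u$ with probability at most $te^{-m/(8t)}$. The conditions at two light vertices involve a common label only if these vertices have a common light neighbor. Thus each is independent of all but $9k^2$ others, and the Local Lemma applies. This proves Claim~\ref{clmLabels}.
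\end{proof}

For $i\in K_g$, let $M_i$ consist of $Z_i\cup P_i$ and all light vertices with label $g$. Put $S_i=V(F_i)\cup M_i$. Every vertex outside $S_i$ is light, and for every light $u$, each edge of $E_g(u)$ joins $u$ to a vertex of $S_i$. The \textit{$i$-components} are the vertex sets of the components of the forest $(S_i,E(F_i))$. Our aim is to join them together. For $e\in E(R)$, define
\[
x_i(e)=\frac{2}{Ck}+\frac8m\cdot(\text{the number of ends of $e$ in $M_i$}).
\]

\begin{claim}\label{clmCuts}
Let $Y$ be a union of $i$-components with $\emptyset\ne Y\ne S_i$. If $X\subseteq V'$ and $X\cap S_i=Y\cap V'$, then $x_i(\partial_R(X))\ge2$.
\end{claim}

\begin{proof}
Suppose not. Then $d_R(X)<Ck$, and every vertex of $M_i$ is firm for $X$. For each $Q\in\mathcal Q$, coherence shows that $Z_i\cap Q$ is contained in $Y$ or disjoint from $Y$. As $F_i^*$ is connected, the same is true of $V(F_i)$. Replacing $Y$ and $X$ by $S_i\setminus Y$ and $V'\setminus X$ if necessary, we may assume that $V(F_i)\cap Y=\emptyset$.

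Now $Y$ contains a vertex of $M_i$, and this vertex lies in $X$ and is firm for $X$. By Lemma~\ref{lmaCoherent}, $X$ contains a firm vertex of some $Q\in\mathcal Q$. By coherence, $X$ contains the nonempty set $Z_i\cap Q$. This set then lies in $V(F_i)\cap Y$, a contradiction. This proves Claim~\ref{clmCuts}.
\end{proof}

\begin{claim}\label{clmConnect}
There are edge-disjoint subtrees $A_1,\dots,A_k$ of $G$ with $S_i\subseteq V(A_i)$ such that, for every light vertex $u$ and every $g$, at least $0.45\,m/t$ edges of $E_g(u)$ belong to none of them. If $r$ has degree $k$, then $f_i\in E(A_i)$.
\end{claim}

\begin{proof}
Given $i\in K_g$ and $e\in E(R)$, extend $e$ to a random walk as follows. At each end $u$ of $e$ that is not in $S_i$, append a uniformly random edge of $E_g(u)$, independently for the two ends. Both ends of the resulting walk $W$ lie in $S_i$. If they lie in different $i$-components, then $W$ is a path with at most three edges. We then call $(i,e,W)$ a \textit{connector} of color $i$, and give it weight $x_i(e)$ times the probability of obtaining $W$.

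Regard the connectors of color $i$ as the edges of a graph whose vertices are the $i$-components. Let $\mathcal M$ be the direct sum of the graphic matroids of these $k$ graphs. We will apply Lemma~\ref{lmaMatroid} to $\mathcal M$.

To check (i), let $Y$ be as in Claim~\ref{clmCuts}. Define $\varphi:V'\to[0,1]$ to be the indicator of $Y$ on $S_i\cap V'$. For $u\notin S_i$, let $\varphi(u)$ be the proportion of edges of $E_g(u)$ that end in $Y$. The walk extending $e=uv$ has exactly one end in $Y$ with probability at least $|\varphi(u)-\varphi(v)|$. By Claim~\ref{clmCuts}, the connectors of color $i$ with exactly one end in $Y$ therefore have total weight at least
\[
\sum_{uv\in E(R)}x_i(uv)\,|\varphi(u)-\varphi(v)|=\int_0^1x_i\bigl(\partial_R(\{\varphi>\theta\})\bigr)\,d\theta\ \ge\ 2 .
\]
So if the $i$-components are grouped into $q\ge2$ parts, the connectors of color $i$ joining different parts have total weight at least $q$. Summing over the colors gives (i).

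Next we bound the total weight of the connectors whose paths contain a given edge $e$ of $R$. Each vertex lies in at most $2k/t+3s+2$ of the sets $M_i$. Hence the connectors obtained by extending $e$ itself contribute at most
\[
\sum_ix_i(e)\le\frac2C+\frac{16}m\Bigl(\frac{2k}t+3s+2\Bigr)\le\frac2C+\frac{32}{\alpha t}+o(1).
\]
Now let $u$ be a light end of $e$, with $e\in E_g(u)$. Let $n_i$ be the number of neighbors of $u$ in $R$ that lie in $Z_i\cup P_i$, so that $\sum_in_i\le(3s+2)d_R(u)$. By Claim~\ref{clmLabels}, the connectors in which $e$ was appended at $u$ contribute at most
\begin{align*}
\sum_{i\in K_g:\ u\notin S_i}\frac{x_i(\partial_R(u))}{|E_g(u)|}
&\le\frac1{|E_g(u)|}\sum_{i\in K_g}\Bigl(\frac{2d_R(u)}{Ck}+\frac8m\bigl(|E_g(u)|+n_i\bigr)\Bigr)\\
&\le\frac{2k}t\Bigl(\frac{4t}{Ck}+\frac8m\Bigr)+\frac{16t(3s+2)}m\ \le\ \frac8C+\frac{16}{\alpha t}+o(1).
\end{align*}
Altogether the weight on $e$ is at most $18/C+64/(\alpha t)+o(1)<1/480$.

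At each light vertex $u$, divide every set $E_g(u)$ into \textit{blocks} of between $20$ and $40$ edges. At each heavy vertex, let every incident edge of $R$ be a block by itself. The blocks are the resources, and a connector uses those containing an edge of its path. Each edge lies in one block at each end, so a connector uses at most six. The weight on a block is at most $40/480=1/12$, which is (ii).

Take the base given by Lemma~\ref{lmaMatroid}. The paths of its connectors are edge-disjoint, and they lie in $R$, which shares no edge with $F_1,\dots,F_k$. The paths of color $i$ together with the forest $(S_i,E(F_i))$ form a connected graph; let $A_i$ be a spanning tree of it. If $r$ has degree $k$, then $f_i$ is the only edge at $r$ in this graph, so $f_i\in E(A_i)$. Each block meets at most one chosen path, and does so in at most two edges. Thus at least $0.9\,|E_g(u)|\ge0.45\,m/t$ edges of $E_g(u)$ lie in no $A_i$. This proves Claim~\ref{clmConnect}.
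\end{proof}

\subsection{Assigning the Spare Edges}

The trees $A_i$ contain $r$ and all heavy vertices. A light vertex of degree $k$ has to use every one of its spare edges, so we enlarge the trees slightly to make this possible. For a light vertex $u$, let $D(u)=\{i:u\notin V(A_i)\}$. Put $p=\alpha/20$, and let $\ell$ be the least integer with $(1-p)^\ell\le\alpha/(8t)$. Note that $\ell$ depends only on $\eps$.

\begin{claim}\label{clmLists}
One can give each light vertex $u$ a list $L(u)$ of colors so that the following hold for every light $u$.
\begin{enumerate}[label=\rm(\alph*)]
\item $|L(u)\cap K_g|\le m/(5t)$ for every $g$.
\item For any $\ell$ distinct light neighbors of $u$ in $G$, at most $m/(4t)$ colors lie in none of their lists.
\item If $|D(u)|\ge m/5$, then the list of each light neighbor of $u$ in $G$ contains at least $\ell$ colors of $D(u)\setminus L(u)$.
\end{enumerate}
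\end{claim}

\begin{proof}
Put each color in each list independently with probability $p$. The quantities in (a), (b) and (c) are binomial. Their means are, respectively, at most $m/(10t)$, at most $m/(8t)$, and at least $p(1-p)m/5$. So each individual inequality fails with probability $e^{-\Omega(k)}$. There are at most $t+(3k)^\ell+3k$ inequalities at $u$. They involve only the lists of $u$ and its light neighbors, so the event that one of them fails is independent of all but $9k^2$ of the other such events. The Local Lemma applies. This proves Claim~\ref{clmLists}.
\end{proof}

Call an edge of $R$ \textit{unused} if it lies in no $A_i$. In the graph of unused edges, split each light vertex $u$ into $t$ vertices, the $g$th receiving the edges in $E_g(u)$. Orient the result so that in-degree and out-degree differ by at most one at every vertex. By Claim~\ref{clmConnect}, at least $m/(5t)$ unused edges of each $E_g(u)$ are directed away from $u$.

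For each light $u$, each $g$, and each $i\in L(u)\cap D(u)\cap K_g$, attach $u$ to $A_i$ as a leaf by one of these edges. By Claim~\ref{clmLists}(a), distinct edges can be chosen for distinct colors. We obtain edge-disjoint trees $B_i\supseteq A_i$. A heavy vertex misses no color, and a light vertex $u$ misses precisely the colors in $D(u)\setminus L(u)$.

\begin{claim}\label{clmHall}
The trees $B_1,\dots,B_k$ form a trunk system.
\end{claim}

\begin{proof}
Fix a light vertex $u$. Let $I$ be the set of colors it misses, and let $N$ be the set of edges spare at $u$. Since $u$ has exactly $k-|I|$ parent edges and degree at least $k$, we have $|N|\ge|I|$. An unused edge is a parent edge of $u$ only if it was chosen to attach $u$. Hence each $E_g(u)$ contains at least $0.45\,m/t-m/(5t)=m/(4t)$ edges of $N$, and $|N|\ge m/4$.

Suppose that the required assignment does not exist at $u$. By Hall's theorem, there is a set $J\subseteq I$ such that fewer than $|J|$ edges of $N$ join $u$ to $\bigcup_{i\in J}V(B_i)$. If $i\in J\cap K_g$, then every edge of $E_g(u)$ joins $u$ to $B_i$. Therefore $|J|>m/(4t)$.

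Let $U$ be the set of vertices that are joined to $u$ by an edge of $N$ and lie in no $B_i$ with $i\in J$. Since $G$ is simple, $|U|>|N|-|J|\ge0$. The vertices of $U$ are light and their lists avoid $J$, so $|U|<\ell$ by Claim~\ref{clmLists}(b). It follows that
\[
|I\setminus J|\le|N|-|J|<\ell\qquad\text{and}\qquad|D(u)|\ge|J|>m/4-\ell\ge m/5 .
\]
Take $w\in U$. By Claim~\ref{clmLists}(c), the list $L(w)$ contains at least $\ell$ colors of $I$, and so it meets $J$. This contradiction proves Claim~\ref{clmHall}.
\end{proof}

We have $P_i\subseteq S_i\subseteq V(B_i)$, and $f_i\in E(B_i)$ when $r$ has degree $k$. Theorem~\ref{thmTrunks} follows.\qed

\section{Proof of Theorem~\ref{thmTrees}}

Let $T_i$ be obtained from $B_i$ by adding each vertex $v$ that misses $i$, together with the edge $e_i(v)$. Each such vertex is added as a leaf, so $T_i$ is a spanning tree.

Fix $v\ne r$, and let $W_i$ be the path from $v$ to $r$ in $T_i$. Its first edge is either the parent edge of $v$ in $B_i$ or the spare edge $e_i(v)$. These $k$ first edges are distinct. Every later edge of $W_i$ is not incident with $v$, so it is not the first edge of any $W_j$. It also belongs to $B_i$, so it is not a later edge of any $W_j$ with $j\neq i$. Hence $W_1,\dots,W_k$ are edge-disjoint.\qed

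\section{Summary of Results}\label{secSummary}

Under the hypothesis on nontrivial cuts, the minimum degree is the only obstruction to finding the trees.

\begin{corollary}\label{corSummary}
Let $\eps>0$ and let $k$ be sufficiently large. Let $G$ be a simple graph with at least two vertices in which every nontrivial cut has at least $(2+\eps)k$ edges. Then the following are equivalent.
\begin{enumerate}
\item $G$ has minimum degree at least $k$.
\item $G$ has a trunk system of $k$ trees at every root.
\item $G$ has $k$ edge-independent spanning trees at every root.
\item $G$ has $k$ edge-independent spanning trees at some root.
\end{enumerate}
\end{corollary}

\begin{proof}
If (1) holds, then at least $2k-2$ edges leave any pair of vertices, so $G$ is $k$-edge-connected. Thus Theorems~\ref{thmTrunks} and~\ref{thmTrees} give $(1)\Rightarrow(2)\Rightarrow(3)$. The implications $(3)\Rightarrow(4)\Rightarrow(1)$ are immediate.
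\end{proof}

The \textit{algebraic connectivity} of a graph is the second smallest eigenvalue of its Laplacian. For a $k$-regular graph it equals $k-\lambda_2$, where $\lambda_2$ is the second largest adjacency eigenvalue. So in the regular case the next corollary only asks that $\lambda_2\le k-5$.

\begin{corollary}
For all sufficiently large $k$, every simple graph with minimum degree at least $k$ and algebraic connectivity at least $5$ has $k$ edge-independent spanning trees at every root.
\end{corollary}

\begin{proof}
Let $n=|V(G)|$ and $3\le|X|\le n/2$. If $|X|\le k-2$, then $d_G(X)\ge|X|(k+1-|X|)\ge3(k-2)$. Otherwise, the Rayleigh quotient of the centered indicator vector of $X$ gives $d_G(X)\ge5|X|(n-|X|)/n\ge5(k-1)/2$. Apply Corollary~\ref{corSummary} with $\eps=1/4$.
\end{proof}

\begin{corollary}
Let $G$ be a connected vertex-transitive simple graph of sufficiently large degree $k$. Then $G$ has $k$ edge-independent spanning trees at every root, except possibly if $V(G)$ has an automorphism-invariant partition into sets of size less than $5k/2$ in which each vertex has one or two neighbors outside its own part. In particular, the trees exist if $G$ is also edge-transitive, or if its automorphism group is primitive.
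\end{corollary}

\begin{proof}
We use the standard argument with atoms~\cite{MaderAtoms}. By Corollary~\ref{corSummary} with $\eps=1/2$, we may assume that the smallest nontrivial cut has size $\lambda<5k/2$. Let $X$ be a side of such a cut with $|X|$ minimum. As above, $|X|\ge k-1$.

Suppose that an automorphism maps $X$ to a set $Y\ne X$ that meets $X$. If $|X\cap Y|\ge3$, then $X\cap Y$ and $X\cup Y$ define nontrivial cuts, because $|X|\le|V(G)|/2$. Their sizes sum to at most $2\lambda$, so $d_G(X\cap Y)=\lambda$, contrary to the choice of $X$. If $|X\setminus Y|\ge3$, the same reasoning applies to $X\setminus Y$ and $Y\setminus X$. Hence $|X|\le4$, which is false.

The images of $X$ therefore partition $V(G)$. By vertex-transitivity, all vertices have the same number $a$ of neighbors outside their own part. Since $0<a|X|=\lambda<5k/2$, we have $a\in\{1,2\}$ and $|X|<5k/2$. Such a graph is neither primitive nor edge-transitive.
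\end{proof}

Finally, we can allow nontrivial cuts of size exactly $k$. Let $x$ and $y$ be vertices of degree $k$ in disjoint graphs $H$ and $G$. A \textit{$k$-sum} of $H$ and $G$ is formed by pairing the edges at $x$ with those at $y$, replacing each pair $ux,yv$ by an edge $uv$, and deleting $x$ and $y$.

\begin{corollary}
Let $k$ and $G$ be as in Theorem~\ref{thmTrunks}. Let $H$ be any graph with $k$ edge-independent spanning trees rooted at a vertex $r\ne x$. Then every $k$-sum of $H$ and $G$ at $x$ and $y$ has $k$ edge-independent spanning trees rooted at $r$.
\end{corollary}

\begin{proof}
Direct the trees $T_1,\dots,T_k$ of $H$ toward $r$, and identify each edge at $x$ with its partner at $y$. A vertex is left by different edges in different trees. So the edges at $x$ can be labeled $f_1,\dots,f_k$ with $f_i$ leaving $x$ in $T_i$, and each of them enters $x$ in at most one tree. Let $P_i$ consist of the ends in $G-y$ of the edges that enter $x$ in $T_i$. These sets are disjoint since $G$ is simple.

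Apply Theorems~\ref{thmTrunks} and~\ref{thmTrees} to $G$ with root $y$, obtaining trunks $B_i$ and spanning trees $T'_i$. Each $f_j$ is a parent edge of its end in $G-y$, so $f_i$ is the only edge of $T_i'$ at $y$. In the $k$-sum, let each vertex other than $r$ keep the first edge of its path to the root in $T_i$ or $T_i'$.

Starting in $G-y$, these edges follow $T'_i$ to $f_i$ and then follow the path of $T_i$ from $x$ to $r$. Starting in $H-x$, they follow $T_i$, except that a passage through $x$ is replaced by a path in $B_i$ beginning in $P_i$. Thus they form a spanning tree for each $i$. The $k$ paths from any vertex are edge-disjoint, because the $T_i$ are edge-independent, the $T'_i$ are edge-independent, and the $B_i$ are edge-disjoint.
\end{proof}

Hence the conjecture holds at every root of every graph assembled by $k$-sums from graphs satisfying Theorem~\ref{thmMain}: begin with the piece containing the root, and add the others one at a time.

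\begin{thebibliography}{99}

\bibitem{AB} R. Aharoni and E. Berger, The intersection of a matroid and a simplicial complex, {\it Trans. Amer. Math. Soc.} {\bf 358} (2006), 4895--4917.

\bibitem{AL} A. Ali and O. Lee, Five edge-independent spanning trees, {\it Procedia Comput. Sci.} {\bf 223} (2023), 223--230.

\bibitem{AS} N. Alon and J. H. Spencer, {\it The Probabilistic Method}, 4th ed., Wiley, 2016.

\bibitem{CM} J. Cheriyan and S. N. Maheshwari, Finding nonseparating induced cycles and independent spanning trees in 3-connected graphs, {\it J. Algorithms} {\bf 9} (1988), 507--537.

\bibitem{CLY} S. Curran, O. Lee and X. Yu, Finding four independent trees, {\it SIAM J. Comput.} {\bf 35} (2006), 1023--1058.

\bibitem{DFKPY} N. Dragani\'c, K. Frankston, M. Krivelevich, A. Pokrovskiy and L. Yepremyan, On independent spanning trees in random and pseudorandom graphs, arXiv:2509.26401.

\bibitem{Frank} A. Frank, On a theorem of Mader, {\it Discrete Math.} {\bf 101} (1992), 49--57.

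\bibitem{GR} A. Gopalan and S. Ramasubramanian, On constructing three edge independent spanning trees, manuscript, 2011.

\bibitem{Haxell} P. E. Haxell, A condition for matchability in hypergraphs, {\it Graphs Combin.} {\bf 11} (1995), 245--248.

\bibitem{HLMPW} L. Hollom, L. Lichev, A. Mond, J. Portier and Y. Wang, Approximate Itai--Zehavi conjecture for random graphs, preprint, 2025.

\bibitem{HT} A. Hoyer and R. Thomas, Four edge-independent spanning trees, {\it SIAM J. Discrete Math.} {\bf 32} (2018), 233--248; arXiv:1705.01199.

\bibitem{Huck} A. Huck, Independent trees in planar graphs, {\it Graphs Combin.} {\bf 15} (1999), 29--77.

\bibitem{IR} A. Itai and M. Rodeh, The multi-tree approach to reliability in distributed networks, {\it Inform. and Comput.} {\bf 79} (1988), 43--59.

\bibitem{KT} K. Kawarabayashi and M. Thorup, Deterministic edge connectivity in near-linear time, {\it J. ACM} {\bf 66} (2019), Article 4.

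\bibitem{KOY} N. Klein, N. Olver and Z. S. Yeoh, Removing spanning trees better than Nash-Williams, arXiv:2612.02321.

\bibitem{Kriesell} M. Kriesell, Edge-disjoint trees containing some given vertices in a graph, {\it J. Combin. Theory Ser. B} {\bf 88} (2003), 53--65.

\bibitem{MaderAtoms} W. Mader, Minimale $n$-fach kantenzusammenh\"angende Graphen, {\it Math. Ann.} {\bf 191} (1971), 21--28.

\bibitem{Mader} W. Mader, A reduction method for edge-connectivity in graphs, {\it Ann. Discrete Math.} {\bf 3} (1978), 145--164.

\bibitem{NW} C. St.\,J. A. Nash-Williams, Edge-disjoint spanning trees of finite graphs, {\it J. London Math. Soc.} {\bf 36} (1961), 445--450.

\bibitem{Thin} OpenAI, The strong thin tree conjecture, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{SS} L. Schlipf and J. M. Schmidt, Edge-orders, {\it Algorithmica} {\bf 81} (2019), 1881--1900.

\bibitem{Tutte} W. T. Tutte, On the problem of decomposing a graph into $n$ connected factors, {\it J. London Math. Soc.} {\bf 36} (1961), 221--230.

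\bibitem{ZI} A. Zehavi and A. Itai, Three tree-paths, {\it J. Graph Theory} {\bf 13} (1989), 175--188.

\end{thebibliography}

\end{document}
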